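\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\infty}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\lec}{\lesssim}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\Sch}{\left(i\p_t+\tfrac12\Delta\right)}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\title[Randomized long-range scattering]{Randomized long-range scattering for the Coulomb Hartree equation below the critical weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

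\begin{document}

\begin{abstract}
Modified scattering for the three-dimensional Hartree equation with Coulomb interaction is known in $\LR{x}^{-s}L^2$ for $s>1/2$, where $1/2$ is the scaling exponent.
We show that randomization in the physical space removes this barrier.
For any final state in $L^2(\R^3)$, of any size, randomized on a mesh that shrinks logarithmically at infinity, there is almost surely a unique solution with the prescribed modified asymptotics and a natural decay property.
The unit mesh suffices under a logarithmic weight, and so for every $s>0$.
For small initial data in $L^2(\R^3)$, we prove modified scattering with high probability, with the unit mesh and no weight.
The main proof combines time-weighted Strichartz bounds with a separate phase correction for each random piece of the data.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Hartree equation with Coulomb interaction, also called the Schr\"odinger--Poisson system:
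\begin{equation}\tag{H}\label{H}
 \Sch u=V[u]u,\qquad V[u]:=\lambda|x|^{-1}*|u|^2,
\end{equation}
where $u:\R\times\R^3\to\C$ and $\lambda=\pm1$.
Solutions are always taken in $C_tL^2_x\cap L^{8/3}_{t,loc}L^4_x$. In this class \eqref{H} is globally well-posed and conserves the $L^2$ norm.

Let $U(t):=e^{it\Delta/2}$. The potential of a dispersing wave decays only like $1/t$, so the free evolution has to be corrected by a phase. The expected behavior is
\begin{equation}\label{asy}
 \lim_{t\to\I}\left\|u(t)-(it)^{-3/2}e^{i|x|^2/(2t)}e^{-iS(t,x/t)}\hat u_+(x/t)\right\|_{L^2_x}=0
\end{equation}
for some $u_+\in L^2$, with the phase of Dollard type \cite{Dol}
\begin{equation}\label{Dol}
 S(t,\xi)=V[\hat u_+](\xi)\log t.
\end{equation}
If \eqref{asy} holds with \eqref{Dol}, we call $u_+$ the \emph{final state} of $u$.
The final-data problem asks for a unique solution with a given final state, that is, for the modified wave operator. The initial-data problem asks whether the solution with given $u(0)$ satisfies \eqref{asy}.

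Both problems have been studied in the spaces $\F H^s:=\LR{x}^{-s}L^2$.
Modified wave operators were constructed by Ginibre and Ozawa \cite{GO} for small regular final states. Ginibre and Velo \cite{GV1} developed a theory for large ones, and Nakanishi \cite{Nak} constructed the operators on the whole of $\F H^s$ for $s>1/2$; see also \cite{GV2}.
Modified scattering for small localized initial data was proved in \cite{HN,HNO,KP}. Here too the weakest known assumption is smallness in $\F H^s$ with $s>1/2$; see \cite{Nak} and the recent work of Pausader and Xie \cite{PX}.

The exponent $1/2$ comes from the invariant scaling
\begin{equation}\label{scale}
 u(t,x)\mapsto a^2u(a^2t,ax),
\end{equation}
which multiplies $\||x|^su(0)\|_{L^2}$ by $a^{1/2-s}$.
As noted in \cite{PX}, for $\lambda=-1$ and $s<1/2$ there are standing waves that are arbitrarily small in $\F H^s$, so the small data theorem is false there.
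For the final-data problem, the difficulty is seen through the pseudo-conformal inversion $u(t,x)=(it)^{-3/2}e^{i|x|^2/(2t)}\bar v(1/t,x/t)$. It transforms \eqref{H} into
\begin{equation}\label{Hv}
 \Sch v=t^{-1}V[v]v,
\end{equation}
and it satisfies
\begin{equation}\label{inv}
 \F U(-t)u(t)=\overline{U(-1/t)v(1/t)},\qquad V[u(t)](t\xi)=t^{-1}V[v(1/t)](\xi).
\end{equation}
The solution $u$ has the final state $u_+$ if and only if
\begin{equation}\label{asyv}
 \lim_{t\to+0}\|v(t)-e^{-iV[\phi]\log t}\phi\|_{L^2}=0,\qquad \phi:=\overline{\hat u_+}.
\end{equation}
This is a singular Cauchy problem whose critical space is $\dot H^{1/2}$, and it is supercritical for $\phi\in L^2$.

For short-range nonlinearities, supercriticality of this kind has been overcome by randomization.
Murphy \cite{Mur} randomized $L^2$ final states on unit cubes of the physical space and obtained wave operators almost surely for the NLS above the Strauss exponent.
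Nakanishi and Yamamoto \cite{NY} went below that exponent. Their idea, which is our starting point, is that the randomized free wave decays at almost the best rate, and that the nonlinear correction becomes subcritical once its Strichartz norms carry a large enough power of $t$.
Spitz \cite{Spi} applied it to the Zakharov system. Shen and Wu \cite{SW} treated the initial-data problem for the short-range NLS, using cubes that shrink at infinity.
In all these works the leading part of the solution is linear.
We know of no earlier result, deterministic or probabilistic, that solves either problem for \eqref{H} for data in $\F H^s$ with $s<1/2$.

The following definition includes the randomizations on unit cubes and on shrinking cubes.

\begin{defi}[Randomization]\label{def:rand}
Let $\chi_k\ge0$, $k\in\N$, be measurable functions on $\R^3$ with $\sum_k\chi_k=1$, such that $\chi_k$ vanishes outside a ball $B(x_k,h_k)$ and $h:=\sup_kh_k<\I$.
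Let $g_k$ be independent real mean-zero random variables on $(\Omega,\mathbb P)$, with $\E e^{\gamma g_k}\le e^{C\gamma^2}$ for some $C$ and all $\gamma\in\R$, $k\in\N$. For $f\in L^2(\R^3)$, put
\[ f^\om:=\sum_kg_k(\om)\chi_kf. \]
The series converges in $L^2$ almost surely, since $\sum_k\|\chi_kf\|_{L^2}^2\le\|f\|_{L^2}^2$.
\end{defi}

This operation creates no decay. For instance, $|f^\om|=|f|$ if the $\chi_k$ are indicator functions and the $g_k$ are random signs.

\begin{ass}\label{ass}
The function $u_+\in L^2(\R^3)$ and the partition satisfy
\[ \sum_kh_k^{1/2}\log^{60}(e+|x_k|)\,\|\chi_ku_+\|_{L^2}^2<\I. \]
\end{ass}

\begin{thm}[Main Theorem]\label{thm:main}
Let $\lambda=\pm1$ and let Assumption \ref{ass} hold. For almost every $\om$, there is exactly one global solution $u$ of \eqref{H} that has the final state $u_+^\om$ and satisfies
\begin{equation}\label{class}
 \int_t^\I\|V[u(s)]-V[U(s)u_+^\om]\|_{L^\I}\,ds=O(t^{-\e})\qquad(t\to\I)
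\end{equation}
for some $\e>1/4$. This solution satisfies \eqref{class} for all $\e<1$, and $t^au\in L^2((1,\I);L^6)$ for all $a<1/2$.
\end{thm}

\begin{rem}
There is no condition on the size of $u_+$. Assumption \ref{ass} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $u_+\in L^2$ is arbitrary and $h_k\lec\log^{-120}(e+|x_k|)$. The partition is independent of $u_+$.
\item[(ii)] The partition is arbitrary, for example that of \cite{Mur,NY}, and $\log^{30}(e+|x|)u_+\in L^2$. This covers $\F H^s$ for every $s>0$.
\end{enumerate}
The powers of the logarithm are not optimized. We do not know whether the theorem holds with the unit mesh and no weight at all. The logarithm enters because a piece located at $x_k$ acquires an extra phase of order $\log|x_k|$. A similar effect makes the asymptotics with a fixed profile fail in $L^2$ for the one-dimensional cubic NLS \cite{Chen}.
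\end{rem}

For the initial-data problem we need neither a weight nor a shrinking mesh.

\begin{thm}\label{thm:init}
There are $c,C>0$, depending only on the constant in Definition \ref{def:rand}, with the following property. Let $\lambda=\pm1$ and $0\ne u_0\in L^2(\R^3)$. Outside an event of probability at most
\[ C\exp\left(-c\,h^{-1}\|u_0\|_{L^2}^{-2}\right), \]
the solution of \eqref{H} with $u(0)=u_0^\om$ satisfies $\|V[u(t)]\|_{L^\I}\le C/t$ for $t\ge h^2$, and there is $u_+\in L^2$ such that \eqref{asy} holds with
\begin{equation}\label{Simp}
 S(t,\xi)=\int_1^tV[u(s)](s\xi)\,ds,\qquad \lim_{t\to\I}\|t\p_tS(t)-V[\hat u_+]\|_{L^\I}=0.
\end{equation}
If in addition $\log^{10}(e+|x|)u_0\in L^2$, then outside the same event $u$ almost surely has a final state in the sense of \eqref{asy}--\eqref{Dol}.
\end{thm}

The probability of failure is small for small data on the unit mesh, and also for data of any size on a fine mesh. The standing waves above show that the theorem has no deterministic counterpart for $\lambda=-1$.

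Three things have to be added to the method of \cite{NY} to prove Theorem \ref{thm:main}.
First, the time weight must exceed $t^{1/4}$, and for our data the profile in \eqref{asy} is not that accurate. We give each piece $\chi_ku_+$ its own phase, integrated along the rays issuing from $x_k$.
Second, these phases depend on all the random variables, so the usual large deviation estimate does not apply. Random modifications of the free flow appear in \cite{Bri,DNY}, where they are independent of the piece they act on. That is not so here, and we use Lemma \ref{lem:mom} instead.
Third, for large data the linearized equation has a large coefficient of order $1/t$. As in \cite{Nak,GV2}, we use that the density changes slowly at low frequencies. Lemma \ref{lem:dens} is a form of this fact that requires no derivative of the solution.

We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, $\hat f=\F f$ for the unitary Fourier transform, $D:=-i\nabla$, and $K(x):=|x|^{-1}$.
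A pair $(q,r)$ is admissible if $2/q+3/r=3/2$ and $2\le r\le6$.
For $0<t\le1$ we put $\Lambda=\Lambda(t):=\log(e/t)$.

\section{Linear estimates}

We begin with the deterministic tools, and then construct an approximate solution from the random data.

Let $w\in C((t_0,t];L^2)$ solve $\Sch w=Pw+F$, where $P\in L^1_{loc}L^\I$ is real and $F\in L^1_{loc}L^2$. Put $w_0:=\limsup_{s\to t_0}\|w(s)\|_2$. The $L^2$ identity and the Strichartz estimate \cite{KT} give, for admissible $(q,r)$,
\begin{gather}
 \|w(t)\|_2\le w_0+\int_{t_0}^t\|F\|_2\,ds,\label{energy}\\
 \|w\|_{L^q((t_0,t);L^r)}\lec w_0+\int_{t_0}^t\|Pw+F\|_2\,ds.\label{Str}
\end{gather}
Both also hold backward in time. Time weights are handled by the following consequence of a dyadic decomposition. If $t_0\ge0$, $a\ge0$ and $\int_{t_0}^ta\,ds\le Bt^{1-\delta}$ for all $t\in(t_0,t_1]$, then on the same interval
\begin{equation}\label{weight}
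 \int_{t_0}^ta(s)s^{\gamma-1}ds\lec Bt^{\gamma-\delta}\qquad(\gamma>\delta).
\end{equation}

\begin{lem}\label{lem:K}
Let $3<r<6$, $p:=r/(r-2)$ and $\kappa:=2-6/r\in(0,1)$. For $M>0$ we can write $K=K^\flat_M+K^\sharp_M$, where $K^\flat_M=\int e^{i\eta x}d\mu_M(\eta)$ with a measure $\mu_M\ge0$, and
\[ \int d\mu_M\lec M,\quad \int|\eta|^\kappa d\mu_M\lec M^{1+\kappa},\quad \|K^\sharp_M\|_p\lec M^{-\kappa}. \]
Moreover $\|K(\cdot+y)-K\|_p\lec|y|^\kappa$, and for every $k\in L^p$,
\begin{equation}\label{Young}
 \iint|k(x-y)|\,|f_1f_2|(x)\,|f_3f_4|(y)\,dxdy\le\|k\|_p\|f_1\|_2\|f_2\|_r\|f_3\|_2\|f_4\|_r.
\end{equation}
\end{lem}
\begin{proof}
Split $K=2\pi^{-1/2}\int_0^\I e^{-m^2|x|^2}dm$ at $m=M$. The integrand is the Fourier transform of a Gaussian probability measure of width $\sim m$, and its $L^p$ norm is $Cm^{-3/p}=Cm^{-1-\kappa}$.
The norm of $K(\cdot+y)-K$ is finite because $3/2<p<3$, and it is computed by scaling. Finally, \eqref{Young} follows from the inequalities of Young and H\"older.
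\end{proof}

Taking $M=1$, we obtain
\begin{equation}\label{tri}
\begin{split}
 \|V[f]\|_\I&\lec\|f\|_{L^2\cap L^r}^2,\\
 \|V[f]f-V[f']f'\|_2&\lec(\|f\|_{L^2\cap L^r}^2+\|f'\|_{L^2\cap L^r}^2)\|f-f'\|_2.
\end{split}
\end{equation}
With $r=4$, this and \eqref{Str} give the global well-posedness of \eqref{H} by the standard argument \cite{Tsu}, and hence that of \eqref{Hv} on $(0,\I)$.
We also use
\begin{equation}\label{HLS}
 \|K*f\|_\I\lec\|f\|_{L^1\cap L^b}\quad(b>3/2),\qquad \|K*f\|_{W^{2,6}}\lec\|f\|_{L^{6/5}\cap L^6}.
\end{equation}
The second bound follows from the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities.

By Galilean invariance, the operator $\W_{\tau,\eta}:=U(-\tau)e^{i\eta x}U(\tau)$ is given by
\begin{equation}\label{Weyl}
 \W_{\tau,\eta}f(x)=e^{i\eta x+i\tau|\eta|^2/2}f(x+\tau\eta).
\end{equation}

\begin{lem}\label{lem:dens}
Let $v\in C(I;L^2)$ solve $\Sch v=t^{-1}Pv+R$ on an interval $I\subset(0,\I)$, where $P\in L^1_{loc}L^\I$ is real and $R\in L^1_{loc}L^2$. Fix $t\in I$ and $\eta\in\R^3$, and put $m(s):=\int e^{i\eta x}|U(t-s)v(s)|^2dx$. Then $m$ is locally absolutely continuous, and
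\[ m'(s)=\frac is\int\{P(s,x)-P(s,x+(t-s)\eta)\}\,\bar v\,\W_{t-s,\eta}v\,dx+O(\|v\|_2\|R\|_2). \]
\end{lem}
\begin{proof}
The function $U(-s)v(s)$ is locally absolutely continuous in $L^2$, with derivative $-iU(-s)(s^{-1}Pv+R)$. So the terms containing $P$ add up to $is^{-1}\int\bar v\,[P,\W_{t-s,\eta}]v\,dx$. The commutator is computed from \eqref{Weyl}.
\end{proof}

We turn to the probabilistic estimates. By \cite[Lemma 3.1]{BT}, $\|\sum g_ka_k\|_{L^q(\Omega)}\lec\sqrt q\|a\|_{\ell^2}$ for $2\le q<\I$. By Minkowski's inequality, it follows that
\begin{equation}\label{Khin}
 \Big\|\sum_kg_kf_k\Big\|_{L^q_\om L^r_x}\lec\sqrt q\Big(\sum_k\|f_k\|_r^2\Big)^{1/2}\qquad(2\le r\le q<\I).
\end{equation}
The next lemma allows the $f_k$ to depend on $g=(g_k)$. For Gaussian variables it is related to Meyer's inequalities for the divergence operator.

For a finite set $J\subset\N$, let $\p_J:=\prod_{l\in J}\p/\p g_l$. For a sequence $\beta$, let $\beta_J:=\prod_{l\in J}\beta_l$ and $\beta_\bk:=\beta_{k_1}\cdots\beta_{k_j}$, where $\bk\in\N^j$. We write $\theta g=(\theta_kg_k)$, where $\theta$ always denotes a sequence in $[0,1]$ that equals $1$ at all but finitely many places.

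\begin{lem}\label{lem:mom}
Let $j,n\in\N$ and $0\le\beta\in\ell^2$. For $\bk\in\N^j$, let $F_\bk(g)$ be a measurable function with values in $L^{2n}(\R^3)$, which is almost surely smooth in any finitely many of the variables $g_l$. Suppose that
\[ \|(\p_JF_\bk)(\theta g)\|_{L^{4n}_\om L^{2n}_x}\le A\beta_\bk\beta_J \]
for all $\bk$, all $\theta$ and all $|J|\le2nj$. Then $F^N:=\sum_{\bk\in[1,N]^j}g_\bk F_\bk(g)$, with $F^0:=0$, satisfies
\[ \E\|F^{N'}-F^N\|_{2n}^{2n}\le CA^{2n}\sum_{l>N}\beta_l^2\qquad(N'>N\ge0), \]
where $C$ depends only on $j$, $n$, $\|\beta\|_{\ell^2}$ and the constant in Definition \ref{def:rand}.
\end{lem}
\begin{proof}
Expanding the left side gives a finite sum of terms $\E[g_\bm H_\bm(g)]$. Here $\bm=(\bk^1,\dots,\bk^{2n})\in\N^{2nj}$ has at least one entry larger than $N$, and
\[ H_\bm=\int F_{\bk^1}\overline{F_{\bk^2}}\cdots F_{\bk^{2n-1}}\overline{F_{\bk^{2n}}}\,dx. \]
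Let $J$ be the set of values that occur exactly once in $\bm$. If $l\in J$ and $H$ does not depend on $g_l$, then $\E[g_\bm H]=0$. Hence we may replace $H_\bm$ by
\[ \sum_{J'\subset J}(-1)^{|J'|}H_\bm\big|_{g_l=0\ (l\in J')}=g_J\int_{[0,1]^J}(\p_JH_\bm)(\theta g)\,d\theta, \]
where $\theta_l=1$ for $l\notin J$. The Leibniz rule and H\"older's inequality give $\|(\p_JH_\bm)(\theta g)\|_{L^2_\om}\lec A^{2n}\beta_\bm\beta_J$, and $\|g_\bm g_J\|_{L^2_\om}\lec1$. Thus each term is $O(A^{2n}\beta_\bm\beta_J)$.

In $\beta_\bm\beta_J$, each value occurring in $\bm$ has exponent at least two. Group the $\bm$ according to which entries coincide. Each group contributes at most a product of sums $\sum_l\beta_l^a$ with $a\ge2$, and one of these sums is restricted to $l>N$.
\end{proof}

In the rest of this section Assumption \ref{ass} is in force, and constants may depend on $u_+$ and the partition. Put
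\[ \phi_k:=\overline{\F(\chi_ku_+)},\quad \phi:=\sum_kg_k\phi_k,\quad z_k:=U(t)\phi_k,\quad z:=U(t)\phi. \]
By \eqref{inv}, $z$ is the inversion of $U(t)u_+^\om$. Also put
\[ L_k:=\log(e+|x_k|),\qquad b_k:=h_k^{1/4}\|\chi_ku_+\|_2,\qquad \beta_k:=L_k^{30}b_k. \]
The assumption says that $\beta\in\ell^2$. Since $\hat\phi_k=\chi_k\bar u_+$, the Hausdorff--Young inequality gives, for any Fourier multiplier $m$,
\begin{equation}\label{Bern}
 \|m(D)\phi_k\|_r\lec b_k\sup_{B(x_k,h_k)}|m|\qquad(12/5\le r\le\I).
\end{equation}
We define the phase of the $k$-th piece by $\Theta_k(t,x):=\Psi_k(t,x-tx_k)$, where
\begin{equation}\label{Psi}
 \Psi_k(t,y):=-V[\phi](y)\log t+\int_0^t\{V[\phi](y)-V[z(s)](y+sx_k)\}\frac{ds}s.
\end{equation}
It is real, it is quadratic in $g$, and it solves
\begin{equation}\label{transp}
 (\p_t+x_k\cdot\nabla)\Theta_k=-t^{-1}V[z].
\end{equation}

\begin{lem}\label{lem:phase}
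Almost surely, the integral in \eqref{Psi} converges absolutely in $W^{2,6}$. For $q<\I$, $0<t\le1$, finite $J$ and all $\theta$, the following bounds hold with the left sides evaluated at $\theta g$:
\begin{gather}
 \|\p_J\Theta_k(t)\|_{L^q_\om W^{2,6}}\lec\Lambda L_k^2\beta_J,\label{ph1}\\
 \|\p_J(\Theta_k-\Theta_l)(t)\|_{L^q_\om W^{1,6}}\lec t|x_k-x_l|\Lambda L_k^2\beta_J.\label{ph2}
\end{gather}
\end{lem}
\begin{proof}
Let $Z:=L^{12/5}\cap L^{12}$ and $\mathcal V(f,f'):=\lambda K*\operatorname{Re}(f\bar f')$. By \eqref{HLS}, $\mathcal V$ is bounded from $Z\times Z$ to $W^{2,6}$.
For $R\ge1$ and $0<s\le1$ we have $\min(1,sR)\lec\log^2(eR)\Lambda(s)^{-2}$, as is seen by comparing $R$ with $s^{-1/2}$. Hence \eqref{Bern} gives $\|z_l(s)\|_Z\lec b_l$ and
\[ \|z_l(s,\cdot+sx_k)-\phi_l\|_Z\lec b_l\min(1,s\LR{x_k}\LR{x_l}^2)\lec\beta_lL_k^2\Lambda(s)^{-2}. \]
By \eqref{Khin}, the sum $z^\theta:=\sum_l\theta_lg_lz_l$ obeys the same two bounds in $L^q_\om Z$, with $b_l$ and $\beta_l$ replaced by $1$.

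Now $\p_JV[z]$ vanishes for $|J|>2$. Otherwise, at $\theta g$ it equals $\mathcal V(z^\theta,z^\theta)$, $2\mathcal V(z_l,z^\theta)$ or $2\mathcal V(z_l,z_{l'})$, according as $J=\emptyset$, $\{l\}$ or $\{l,l'\}$. Therefore
\begin{gather*}
 \|\p_JV[z(s)]\|_{L^q_\om W^{2,6}}\lec\beta_J\qquad(0\le s\le1),\\
 \|\p_J\{V[\phi]-V[z(s)](\cdot+sx_k)\}\|_{L^q_\om W^{2,6}}\lec\beta_JL_k^2\Lambda(s)^{-2}.
\end{gather*}
Since $\int_0^1\Lambda(s)^{-2}ds/s=1$, this proves the convergence and \eqref{ph1}. For \eqref{ph2}, write
\begin{gather*}
 \Theta_k-\Theta_l=\{\Psi_k(\cdot-tx_k)-\Psi_k(\cdot-tx_l)\}+(\Psi_k-\Psi_l)(\cdot-tx_l),\\
 \Psi_k-\Psi_l=\int_0^t\{V[z(s)](\cdot+sx_l)-V[z(s)](\cdot+sx_k)\}\frac{ds}s,
\end{gather*}
and use $\|f(\cdot+y)-f\|_{W^{1,6}}\lec|y|\|f\|_{W^{2,6}}$.
\end{proof}

The approximate solution is $v_a=\sum_kg_ke^{i\Theta_k}z_k$.

\begin{lem}\label{lem:app}
For almost every $\om$ there is a bounded function $v_a\in C((0,1];L^2)$ that satisfies \eqref{asyv} and
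\begin{equation}\label{eqva}
 \Sch v_a=t^{-1}V[z]v_a+E,
\end{equation}
where, for every $\delta>0$ and $0<t\le1$,
\begin{equation}\label{estva}
 \int_0^t\left(\|v_a\|_6^2+\|E\|_2+s^{-1}\|V[v_a]-V[z]\|_\I\right)ds\le C_{\om,\delta}\,t^{1-\delta}.
\end{equation}
\end{lem}
\begin{proof}
Almost surely, each $\Psi_k$ is locally absolutely continuous on $(0,1]$ with values in $W^{2,6}\subset W^{1,\I}$. By \eqref{transp},
\begin{gather*}
 \Sch(e^{i\Theta_k}z_k)=t^{-1}V[z]e^{i\Theta_k}z_k+E_k,\\
 E_k:=e^{i\Theta_k}\left\{i\nabla\Theta_k\cdot(\nabla-ix_k)z_k+\tfrac i2\Delta\Theta_k\,z_k-\tfrac12|\nabla\Theta_k|^2z_k\right\}.
\end{gather*}
As $t\to0$, we have $\|\Psi_k+V[\phi]\log t\|_\I\to0$ and $\|V[\phi](\cdot-tx_k)-V[\phi]\|_\I=O(t)$. Hence
\begin{equation}\label{limk}
 \|e^{i\Theta_k}z_k-e^{-iV[\phi]\log t}\phi_k\|_2\to0.
\end{equation}
Let $v_a^N$, $E^N$, $z^N$ and $\phi^N$ be the sums over $k\le N$ of $g_k$ times $e^{i\Theta_k}z_k$, $E_k$, $z_k$ and $\phi_k$. Then
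\[ Y^N:=V[v_a^N]-V[z^N]=\sum_{k,l\le N}g_kg_lY_{kl},\quad Y_{kl}:=\lambda K*\{(e^{i(\Theta_k-\Theta_l)}-1)z_k\bar z_l\}. \]
We check that, at each fixed $t$, Lemma \ref{lem:mom} applies with $A=C\Lambda^{13}$ to the following coefficients:
\[ e^{i\Theta_k}z_k\quad(j=1,n=3),\qquad E_k\quad(j=n=1),\qquad t^{-1}Y_{kl},\ t^{-1}\nabla Y_{kl}\quad(j=2,n=3). \]

For real $\Theta$, the derivative $\p_Je^{i\Theta}$ is the sum of $e^{i\Theta}\prod_\alpha(i\p_{J_\alpha}\Theta)$ over the partitions $\{J_\alpha\}$ of $J$. Thus \eqref{Bern} and \eqref{ph1} give
\[ \|\p_J(e^{i\Theta_k}z_k)\|_{L^q_\om L^6}\lec(\Lambda L_k^2)^6b_k\beta_J\qquad(|J|\le6). \]
In $E_k$ we put $z_k$ and $(\nabla-ix_k)z_k$ in $L^3$, one differentiated phase in $L^6$, and the other factors in $L^\I$. This gives
\[ \|\p_JE_k\|_{L^q_\om L^2}\lec(\Lambda L_k^2)^4b_k\beta_J\qquad(|J|\le2). \]

For $Y_{kl}$, let $\zeta:=x_k-x_l$, $\tilde z_k:=e^{-ix_k\cdot x}z_k$ and $f:=(e^{i(\Theta_k-\Theta_l)}-1)\tilde z_k\overline{\tilde z_l}$. Then $Y_{kl}=\lambda K*(e^{i\zeta x}f)$. The identity
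\[ (1+|\zeta|^2)e^{i\zeta x}f=(1-i\zeta\cdot\nabla)(e^{i\zeta x}f)+ie^{i\zeta x}\zeta\cdot\nabla f \]
holds also with $\p_Jf$ in place of $f$. Together with \eqref{HLS}, it yields
\begin{align*}
 \|\p_JY_{kl}\|_{W^{1,6}}&\lec\LR\zeta^{-1}\|\p_Jf\|_{W^{1,6/5}\cap W^{1,6}}\\
 &\lec\LR\zeta^{-1}b_kb_l\|\p_J(e^{i(\Theta_k-\Theta_l)}-1)\|_{W^{1,6}}.
\end{align*}
In the last step we used that $\|\tilde z_k\overline{\tilde z_l}\|_{W^{1,p}}\lec b_kb_l$ for $6/5\le p\le\I$, by \eqref{Bern}.
The space $W^{1,6}$ is an algebra, and for real $\Theta$,
\[ \|e^{i\Theta}-1\|_{W^{1,6}}\lec\|\Theta\|_{W^{1,6}},\qquad \|e^{i\Theta}F\|_{W^{1,6}}\lec(1+\|\Theta\|_{W^{1,6}})\|F\|_{W^{1,6}}. \]
So for $|J|\le12$ we obtain products of at least one and at most $13$ norms of $\Theta_k-\Theta_l$ and its derivatives in $g$. We estimate one of them by \eqref{ph2} and the others by \eqref{ph1}. The factor $|\zeta|$ cancels against $\LR\zeta^{-1}$, and
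\[ \|\p_JY_{kl}\|_{L^q_\om W^{1,6}}\lec t\Lambda^{13}(L_kL_l)^{26}b_kb_l\beta_J\le t\Lambda^{13}\beta_k\beta_l\beta_J. \]
All these bounds hold at $\theta g$ and for every $q<\I$, so the hypothesis of Lemma \ref{lem:mom} is verified.

Let $d\sigma:=\Lambda^{-80}dt/t$ on $(0,1)$, so that $\int A^6d\sigma<\I$. By the lemma, $v_a^N$, $E^N$ and $t^{-1}Y^N$ are Cauchy sequences in
\[ L^6(\Omega;L^6(d\sigma;L^6)),\qquad L^2(\Omega;L^2(d\sigma;L^2)),\qquad L^6(\Omega;L^6(d\sigma;W^{1,6})), \]
respectively. Along a subsequence, they converge for almost every $\om$ in the inner spaces, and $\phi^N\to\phi$ in $L^2$. Fix such an $\om$. By H\"older's inequality,
\begin{equation}\label{sig}
 \int_0^t|F|\,ds\lec t\Lambda^{80/p}\|F\|_{L^p(d\sigma)}\qquad(1<p<\I).
\end{equation}
In particular $E^N$ converges in $L^1((0,1);L^2)$. By \eqref{energy} and \eqref{limk},
\[ \sup_{0<t\le1}\|v_a^N-v_a^{N'}\|_2\le\|\phi^N-\phi^{N'}\|_2+\int_0^1\|E^N-E^{N'}\|_2\,ds. \]
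Thus $v_a^N$ converges uniformly in $L^2$, and its limit $v_a$ satisfies \eqref{asyv} and \eqref{eqva}. The limit of $Y^N$ is $V[v_a]-V[z]$, because $K*$ is continuous from $L^1$ to $L^2+L^\I$. Finally, \eqref{estva} follows from \eqref{sig} and $W^{1,6}\subset L^\I$.
\end{proof}

\section{Proof of the main theorem}

The rest of the proof is deterministic. We first prove a stability estimate for \eqref{Hv} near $t=0$, which needs no smallness. We then use it to construct a solution close to $v_a$, and to prove uniqueness.

\begin{lem}\label{lem:stab}
Let $3<r<6$ and $0<\e<\e'$. For every sufficiently small $\delta>0$ and every $B\ge1$, there are $T\in(0,1]$ and $C>0$ such that the following holds.
Let $I=(t_0,t_1]\subset(0,T]$, and let $v_1,v_2\in C(I;L^2)$ solve
\[ \Sch v_1=t^{-1}V[v_1]v_1+R,\qquad \Sch v_2=t^{-1}V[v_2]v_2. \]
Put $w:=v_1-v_2$. Suppose that $\mathcal N:=\sup_It^{-\e}\|w(t)\|_2$ is finite, and that for some $\mathcal R\ge0$, all $t\in I$ and $j=1,2$,
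\begin{gather*}
 \|v_j(t)\|_2\le B,\qquad \int_{t_0}^t\|v_j\|_r^2\,ds\le Bt^{1-\delta},\\
 \limsup_{s\to t_0}\|w(s)\|_2+\int_{t_0}^t\|R\|_2\,ds\le\mathcal Rt^{\e'}.
\end{gather*}
Then $\mathcal N\le C\mathcal R$, and $\|w\|_{L^q((t_0,t);L^\rho)}\le C\mathcal Rt^{\e-\delta}$ for all $t\in I$ and all admissible $(q,\rho)$.
\end{lem}
\begin{proof}
Let $p$ and $\kappa$ be as in Lemma \ref{lem:K}. Put $\vartheta:=\min(\e'-\e,\kappa/4)$ and take $\delta<\min(\e,\kappa\vartheta)$. Implicit constants may depend on $r,\e,\e',\delta,B$. Put
\[ a:=1+\|v_1\|_r^2+\|v_2\|_r^2,\qquad \varrho:=|v_1|^2-|v_2|^2. \]
Then \eqref{weight} applies to $a$.

Fix $t\in I$ and $\eta$, and let $m_j$ be the function of Lemma \ref{lem:dens} for $v_j$. With $K_y:=K-K(\cdot+y)$, the main term of $m_j'(s)$ is
\[ \frac{i\lambda}s\int(K_{(t-s)\eta}*|v_j|^2)\,\bar v_j\,\W_{t-s,\eta}v_j\,dx. \]
The difference of these terms for $j=1,2$ is a sum of four quadrilinear terms, each having one factor $w$. We apply \eqref{Young}, with $w$ in $L^2$, and recall that $\W_{t-s,\eta}$ is an isometry of every Lebesgue space. For $s\le t$ we obtain
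\[ |m_1'(s)-m_2'(s)|\lec s^{-1}(t|\eta|)^\kappa a(s)\|w(s)\|_2+\|R(s)\|_2. \]
Also $|m_1(s)-m_2(s)|\le2B\|w(s)\|_2$. Integrating over $(t_0,t)$ and using \eqref{weight}, we get
\[ \Big|\int e^{i\eta x}\varrho(t)\,dx\Big|\lec\mathcal Rt^{\e'}+(t|\eta|)^\kappa\mathcal Nt^{\e-\delta}. \]

Now split $K$ at $M:=t^{-\vartheta}$. Since $\kappa-(1+\kappa)\vartheta\ge\kappa\vartheta$, Lemma \ref{lem:K} gives
\begin{gather*}
 \|K^\flat_M*\varrho\|_\I\lec M\mathcal Rt^{\e'}+M^{1+\kappa}\mathcal Nt^{\kappa+\e-\delta}\le\mathcal Rt^\e+\mathcal Nt^{\e+\kappa\vartheta-\delta},\\
 \|(K^\sharp_M*\varrho)v_1\|_2\lec M^{-\kappa}a\|w\|_2\le a\mathcal Nt^{\e+\kappa\vartheta}.
\end{gather*}
The difference $w$ solves
\[ \Sch w=t^{-1}V[v_2]w+\lambda t^{-1}(K*\varrho)v_1+R. \]
So \eqref{energy} and \eqref{weight} imply $\mathcal N\lec\mathcal R+T^{\kappa\vartheta-\delta}\mathcal N$. For small $T$ the last term is absorbed, and $\mathcal N\lec\mathcal R$.
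Finally, by \eqref{Str}, \eqref{tri} and \eqref{weight},
\[ \|w\|_{L^q((t_0,t);L^\rho)}\lec\mathcal Rt^{\e'}+\mathcal N\int_{t_0}^ta(s)s^{\e-1}ds\lec\mathcal Rt^{\e-\delta}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\om$ as in Lemma \ref{lem:app}. By \eqref{inv}, condition \eqref{class} is equivalent to
\begin{equation}\label{classv}
 \int_0^t\|V[v]-V[z]\|_\I\frac{ds}s=O(t^\e)\qquad(t\to0).
\end{equation}
By the global well-posedness, it suffices to solve \eqref{Hv}, \eqref{asyv}, \eqref{classv} uniquely near $t=0$.
The function $v_a$ solves \eqref{Hv} with the error $R:=E-t^{-1}(V[v_a]-V[z])v_a$. By \eqref{estva}, \eqref{tri} and interpolation, for all $\delta>0$ and $2\le r\le6$,
\begin{equation}\label{va2}
 \int_0^t\left(\|R\|_2+\|v_a\|_r^2+\|V[z]\|_\I\right)ds\lec t^{1-\delta}.
\end{equation}

\emph{Existence.}
Let $7/8<\e<\e'<1$. Take $\delta<1/8$ small enough for Lemma \ref{lem:stab} with $r=4$, both for $(\e,\e')$ and for the pair $(1/4,1/2)$. Choose $B\ge1$ and $\mathcal R$ such that on $(0,1]$,
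\[ \|v_a(t)\|_2\le B,\qquad 2\int_0^t\|v_a\|_4^2\,ds+2t\le Bt^{1-\delta},\qquad \int_0^t\|R\|_2\,ds\le\mathcal Rt^{\e'}. \]
Let $T$ be as in the lemma for both pairs. Take $\tau_n\downarrow0$ with $\tau_n<T$, and let $v^n$ be the solution of \eqref{Hv} with $v^n(\tau_n)=v_a(\tau_n)$. Then $\|v^n(t)\|_2\le B$.

As long as
\begin{equation}\label{boot}
 \int_{\tau_n}^t\|v^n-v_a\|_4^2\,ds\le t
\end{equation}
holds for $t$ in an interval $(\tau_n,t_1]\subset(0,T]$, the lemma applies there to $(v_a,v^n)$. It gives, for admissible $(q,\rho)$,
\begin{equation}\label{diff}
 \|v^n(t)-v_a(t)\|_2\lec t^\e,\qquad \|v^n-v_a\|_{L^q((\tau_n,t);L^\rho)}\lec t^{\e-\delta}.
\end{equation}
With $(q,\rho)=(8/3,4)$, this bounds the left side of \eqref{boot} by $Ct^{1/4+2(\e-\delta)}$. That is at most $t/2$ after decreasing $T$, independently of $n$. By continuity, \eqref{boot} and \eqref{diff} hold on all of $(\tau_n,T]$.

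For $n'>n$ we have $\|v^{n'}(\tau_n)-v^n(\tau_n)\|_2\lec\tau_n^\e\le\tau_n^{\e-1/2}t^{1/2}$ for $t\ge\tau_n$. The lemma on $(\tau_n,T]$, with the pair $(1/4,1/2)$, then gives
\[ \|v^{n'}(T)-v^n(T)\|_2\lec\tau_n^{\e-1/2}. \]
Let $v$ be the solution of \eqref{Hv} with $v(T)=\lim_nv^n(T)$. By continuous dependence, $w:=v-v_a$ satisfies \eqref{diff} with $\tau_n$ replaced by $0$. In particular $v$ satisfies \eqref{asyv}.

By \eqref{HLS}, for any admissible $(q,\rho)$ with $2<\rho\le3$,
\[ \|V[v]-V[v_a]\|_\I\lec\|w\|_2+\|v_a\|_6\|w\|_\rho+\|w\|_4^2. \]
H\"older's inequality in time, \eqref{va2} and \eqref{diff} therefore give
\[ \int_{t/2}^t\|V[v]-V[v_a]\|_\I\frac{ds}s\lec t^\e+t^{\e-2\delta-1/q}+t^{2(\e-\delta)-3/4}. \]
We sum dyadically and add \eqref{estva}. Taking $\e$ close to $1$, $\delta$ small and $q$ large, we obtain a solution that satisfies \eqref{classv} with any prescribed exponent below $1$. By the uniqueness proved next, it is the same solution for all exponents in $(1/4,1)$.

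Moreover, \eqref{va2} and \eqref{diff} with $(q,\rho)=(2,6)$ give $\int_0^t\|v\|_6^2\,ds\lec t^{1-\delta}$ for every $\delta>0$. Since $\|u(t)\|_6=t^{-1}\|v(1/t)\|_6$, it follows from \eqref{weight} that $t^au\in L^2((1,\I);L^6)$ for $a<1/2$.

\emph{Uniqueness.}
Let $v$ be any solution that satisfies \eqref{asyv} and \eqref{classv} with some $\e\in(1/4,1)$. Then $w:=v-v_a$ tends to $0$ in $L^2$ as $t\to0$, and
\[ \Sch w=t^{-1}V[z]w+t^{-1}(V[v]-V[z])v-E. \]
By \eqref{energy}, $\|w(t)\|_2\lec t^\e$. Then \eqref{Str}, \eqref{weight} and \eqref{va2} give $\|w\|_{L^q((0,t);L^r)}\lec t^{\e-\delta}$ for all admissible $(q,r)$ and all small $\delta>0$.

Since $(4,3)$ is admissible and $\e>1/4$, there is an admissible pair with $3<r<6$ and $1/q<\e$. For this pair and small $\delta$,
\[ \int_0^t\|w\|_r^2\,ds\lec t^{1-2/q+2(\e-\delta)}\le t. \]
Hence $\int_0^t\|v\|_r^2\,ds\lec t^{1-\delta}$ for every $\delta>0$.
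Given two such solutions, we take the smaller of their exponents $\e$. They then satisfy the hypotheses of Lemma \ref{lem:stab} with $t_0=0$ and $\mathcal R=0$. So they agree near $t=0$, and therefore everywhere.
\end{proof}

\section{Application to the initial-data problem}

In this section we prove Theorem \ref{thm:init}. Since the data are small, a loss of a small power of $t$ is acceptable, and no approximate solution is needed.
By \eqref{Weyl}, a potential with integrable Fourier transform acts as a superposition of translations and modulations. This observation is classical; see \cite{SoW} for its use in $L^p$ estimates. We express the gain from the randomization in a norm of modulation type that is invariant under both operations.

Below, $M$ ranges over $\{2,4,8,\dots\}$. Let $Q_{\xi,M}$ be the Fourier projection onto the ball $B(\xi,M)$, and put
\begin{gather*}
 \|f\|_{(M)}^2:=M^{-3}\int_{\R^3}\|Q_{\xi,M}f\|_4^2\,d\xi,\\
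 \|f\|_*:=\|f\|_2+\sup_M\sup_{0\le t\le1}M^{-1/8}\|U(t)f\|_{(M)}.
\end{gather*}
By Bernstein's inequality, $\|f\|_{(M)}\lec M^{3/4}\|f\|_2$. For $P=\int e^{i\eta x}\nu(\eta)d\eta$, put $\|P\|_{A^\alpha}:=\int\LR\eta^\alpha|\nu|\,d\eta$. Then $\|P\|_\I\le\|P\|_{A^0}$, and
\begin{equation}\label{aM}
 \|V[f]\|_{A^\alpha}\lec\|f\|_2^2+\sum_MM^\alpha a_M(f),\quad a_M(f):=\int_{M/2<|\eta|\le M}\frac{|\F(|f|^2)|}{|\eta|^2}\,d\eta.
\end{equation}

\begin{lem}\label{lem:mod}
{\rm(i)} We have $a_M(f)\lec M^{-1/2}\min(\|f\|_4,\|f\|_{(M)})^2$.

{\rm(ii)} Let $y\in C(I;L^2)$ solve $\Sch y=Py$ with real $P\in L^1(I;A^0)$. For $s,t\in I$, put $F(t):=U(-t)y(t)$ and $G:=|\int_s^t\|P\|_{A^0}d\tau|$. Then
\[ \|F(t)\|_*\le e^G\|F(s)\|_*,\qquad \|\overline{\F F(t)}\|_*\le e^G\|\overline{\F F(s)}\|_*. \]
\end{lem}
\begin{proof}
(i) By the Cauchy--Schwarz inequality, $a_M(f)\lec M^{-1/2}\|\F(|f|^2)\|_{L^2(|\eta|\le M)}$. The last norm is at most $\|f\|_4^2$. Also, by Fubini's theorem,
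\[ M^{-3}\int\F(|Q_{\xi,M}f|^2)(\eta)\,d\xi=|B(0,1)\cap B(\eta/M,1)|\;\F(|f|^2)(\eta). \]
The volume on the right is bounded below for $|\eta|\le M$. So Minkowski's inequality and Plancherel's theorem bound the same norm by $C\|f\|_{(M)}^2$.

(ii) We have $i\p_tF=\int\nu(t,\eta)\W_{t,\eta}F\,d\eta$. For fixed $\tau$ and $M$, the seminorms $\|U(\tau)f\|_{(M)}$ and $\|U(\tau)\overline{\F f}\|_{(M)}$ are continuous on $L^2$. They are invariant under translations and modulations of $f$, and hence under $\W_{t,\eta}$. Apply Gronwall's inequality to each of them and take the supremum.
\end{proof}

\begin{lem}\label{lem:prob}
If $h\le1$ and $u_0\in L^2$, then $\phi:=\overline{\F u_0^\om}$ satisfies
\[ \big\|\|\phi\|_*\big\|_{L^q(\Omega)}\lec\sqrt q\|u_0\|_2\qquad(32\le q<\I). \]
\end{lem}
\begin{proof}
Let $\phi_k:=\overline{\F(\chi_ku_0)}$, $c_\xi^2:=\sum_k\|Q_{\xi,M}\phi_k\|_2^2$ and $y_\xi(t):=e^{-it|D-\xi|^2/2}Q_{\xi,M}\phi$. Since $y_\xi(t)$ is a translate of $Q_{\xi,M}U(t)\phi$ times a constant of modulus one, they have the same $L^4$ norm.
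Each $\hat\phi_k$ is supported in a unit ball. So \eqref{Khin} and Bernstein's inequality give
\[ \|y_\xi(t)\|_{L^q_\om L^4}+M^{-2}\|\p_ty_\xi(t)\|_{L^q_\om L^4}\lec\sqrt q\,c_\xi. \]
Taking the expectation of
\[ \sup_{0\le t\le1}\|y_\xi\|_4^q\le\int_0^1\left(\|y_\xi\|_4^q+q\|y_\xi\|_4^{q-1}\|\p_ty_\xi\|_4\right)dt, \]
we find that $\sup_t\|y_\xi\|_4$ has $L^q_\om$ norm $O(\sqrt qM^{2/q}c_\xi)$. We have $M^{-3}\int c_\xi^2\,d\xi\lec\|u_0\|_2^2$. Hence, by Minkowski's inequality,
\[ \Big\|\sup_{0\le t\le1}\|U(t)\phi\|_{(M)}\Big\|_{L^q_\om}\lec\sqrt qM^{1/16}\|u_0\|_2. \]
Multiply by $M^{-1/8}$ and sum over $M$. The term $\|\phi\|_2$ is bounded by \eqref{Khin}.
\end{proof}

The deterministic part of the theorem is as follows.

\begin{lem}\label{lem:small}
There is $\varepsilon>0$ with the following property. Let $u$ solve \eqref{H} with $\|\overline{\F u(0)}\|_*\le\varepsilon$, and let $v$ be its inversion. For $0<t\le1$, put
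\[ \Gamma(t):=\int_t^1V[v(s)]\frac{ds}s,\qquad d(t):=\|u(0)\|_{L^2(|x|>t^{-1/4})}+t^{1/40}. \]
Then $\|V[v(t)]\|_\I\lec1$, and there is $\psi\in L^2$ such that
\[ \|v(t)-e^{i\Gamma(t)}\psi\|_2\lec d(t),\qquad \|V[v(t)]-V[\psi]\|_\I\lec d(t)^{1/9}. \]
\end{lem}
\begin{proof}
Put $P(t):=V[v(t)]$ and $f(t):=U(-t)v(t)$. By \eqref{aM} and Lemma \ref{lem:mod}(i), $\|V[y]\|_{A^{1/8}}\lec\|y\|_{L^2\cap L^4}^2$ for any $y$. So $G(t):=\int_t^1\|P\|_{A^0}ds/s$ is finite and continuous for $t>0$. The local theory for small mass also gives
\begin{equation}\label{loc}
 \int_0^1\|V[u]\|_{A^{1/8}}\,dt\lec\varepsilon^2.
\end{equation}
Hence $\|f(1)\|_*\lec\varepsilon$, by \eqref{inv} and Lemma \ref{lem:mod}(ii).

\emph{Bound on the potential.}
Let $\delta:=1/320$, and suppose that
\begin{equation}\label{bootG}
 G(s)\le1+\delta\log(1/s)\qquad(t_0\le s\le1).
\end{equation}
On this interval, Lemma \ref{lem:mod} and \eqref{aM} give
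\[ \|f(s)\|_*\lec\varepsilon s^{-\delta},\qquad \|P(s)\|_{A^{1/8}}\lec\varepsilon^2s^{-2\delta}. \]
The second bound implies $\|P(s,\cdot+y)-P(s)\|_\I\lec\varepsilon^2s^{-2\delta}|y|^{1/8}$.

Fix $t\in[t_0,1]$ and $M$, and put $s:=\max(t,M^{-20})$. For $|\eta|\le M$, Lemma \ref{lem:dens} yields
\[ \Big|\int e^{i\eta x}\{|v(t)|^2-|U(t)f(s)|^2\}dx\Big|\lec\varepsilon^4\int_t^s(\tau M)^{1/8}\tau^{-2\delta}\frac{d\tau}\tau\lec\varepsilon^4M^{-9/8}. \]
Indeed, the integral vanishes unless $s=M^{-20}$, and $1/8-2\delta>1/16$. On the other hand, by Lemma \ref{lem:mod}(i),
\[ a_M(U(t)f(s))\lec M^{-1/4}\|f(s)\|_*^2\lec\varepsilon^2M^{-1/4+40\delta}=\varepsilon^2M^{-1/8}. \]
Since $\int_{|\eta|\le M}|\eta|^{-2}d\eta\lec M$, we conclude that
\begin{equation}\label{unif}
 a_M(v(t))\lec\varepsilon^2M^{-1/8},\qquad \|P(t)\|_{A^0}\lec\varepsilon^2.
\end{equation}
For small $\varepsilon$ this gives $G(s)\le\delta\log(1/s)$ on $[t_0,1]$, which improves \eqref{bootG}. By continuity, \eqref{unif} holds for all $t\in(0,1]$.

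\emph{High frequencies.}
Fix a smooth even function $0\le\varphi\le1$ that equals $1$ on $B(0,1)$ and is supported in $B(0,2)$. For $N\ge1$, put $\Pi_N:=\varphi(D/N)$. In the operator norm of $L^2$, for $0\le t\le1$,
\[ \|[\varphi(x/N),\W_{t,\eta}]\|+\|[\Pi_N,e^{i\eta x}]\|\lec\min(1,|\eta|/N). \]
We apply \eqref{energy} to $U(t)(1-\varphi(x/N))U(-t)u(t)$ on $[0,1]$. By \eqref{loc} and \eqref{inv}, this gives
\[ \|(1-\Pi_N)v(1)\|_2\le\|u(0)\|_{L^2(|x|>N)}+CN^{-1/8}. \]
By \eqref{unif}, $\|[\Pi_N,P(t)]\|\lec N^{-1/8}$. Fix $t_1\in(0,1]$ and take $N:=t_1^{-1/4}$. Then \eqref{energy}, applied to $(1-\Pi_N)v$ on $[t_1,1]$, gives
\begin{equation}\label{high}
 \|(1-\Pi_N)v(t_1)\|_2\lec\|u(0)\|_{L^2(|x|>N)}+N^{-1/8}\Lambda(t_1)\lec d(t_1).
\end{equation}

\emph{Convergence.}
For $0<t\le t_1$, put
\[ P^\flat(t):=\Pi_{t^{-1/4}}P(t),\qquad \Gamma^\flat(t):=\int_t^{t_1}P^\flat\frac{ds}s,\qquad y(t):=e^{i\Gamma^\flat(t)}\Pi_Nv(t_1). \]
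By \eqref{unif}, $\|P-P^\flat\|_\I\lec t^{1/32}$ and $\|\nabla^j\Gamma^\flat\|_\I\lec t^{-j/4}$ for $j=1,2$. Hence $\|\Delta y\|_2\lec t^{-1/2}$. Since
\[ \Sch(v-y)=t^{-1}P(v-y)+t^{-1}(P-P^\flat)y-\tfrac12\Delta y, \]
\eqref{energy} and \eqref{high} imply $\|v(t)-y(t)\|_2\lec d(t_1)$. We also have $\|\Gamma(t)-\Gamma(t_1)-\Gamma^\flat(t)\|_\I\lec t_1^{1/32}$. Therefore
\[ \|e^{-i\Gamma(t)}v(t)-e^{-i\Gamma(t_1)}v(t_1)\|_2\lec d(t_1)\qquad(0<t\le t_1). \]
As $d(t_1)\to0$ when $t_1\to0$, the function $e^{-i\Gamma}v$ converges in $L^2$ to some $\psi$ at the stated rate.

It follows that $\||v(t)|^2-|\psi|^2\|_1\lec d(t)$, and that $\psi$ inherits the bound on $a_M$ in \eqref{unif}. So $\|V[v(t)]-V[\psi]\|_\I\lec Md(t)+M^{-1/8}$ for every $M$. Take $M\sim d(t)^{-8/9}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:init}]
The scaling \eqref{scale} with $a=h$ reduces the problem to $h=1$, and replaces $\|u_0\|_2^2$ by $h\|u_0\|_2^2$. It changes the phase in \eqref{Simp} only by a function independent of $t$, which can be absorbed into $\hat u_+$.

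So let $h=1$. By Lemma \ref{lem:prob} and Chebyshev's inequality, with $q$ a small multiple of $\varepsilon^2\|u_0\|_2^{-2}$,
\[ \mathbb P\big(\|\overline{\F u_0^\om}\|_*>\varepsilon\big)\le C\exp(-c\|u_0\|_2^{-2}). \]
Outside this event Lemma \ref{lem:small} applies. By \eqref{inv}, the phase in \eqref{Simp} is $S(t)=\Gamma(1/t)$, and $t\p_tS(t)=V[v(1/t)]$. Thus the first assertions hold with $\hat u_+:=\bar\psi$.

If $\log^{10}(e+|x|)u_0\in L^2$, then almost surely the same is true of $u_0^\om$, and so $d(t)\lec\Lambda(t)^{-10}$. Then $\int_0^1d(t)^{1/9}dt/t<\I$. Hence $\Gamma(t)+V[\psi]\log t$ converges uniformly, as $t\to0$, to a real function $\Gamma_0$. This gives \eqref{asyv} with $e^{i\Gamma_0}\psi$ in place of $\phi$, so $u$ has a final state.
\end{proof}

\end{document}
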